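# A short proof of the Schur rigidity of smooth Schubert varieties in Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hong's theorem that smooth Schubert varieties in compact Hermitian symmetric spaces are Schur rigid, apart from certain linear spaces. Kleiman's theorem moves a cycle into an open set that fibres over the Schubert variety. The problem then reduces to a lemma on multisections of homogeneous vector bundles. That lemma follows from the constancy of regular functions on complete curves and the defining relations of a highest weight module.

## 1. Introduction

We work over $\mathbb C$. A Schubert variety $S\subset X=G/P$ is *Schur rigid* if every effective cycle whose homology class is a multiple of $[S]$ is a sum of $G$-translates of $S$.

**Theorem A** (Hong [Ho]). *Let $X=G/P$ be an irreducible compact Hermitian symmetric space in its minimal embedding, other than an odd-dimensional quadric. Let $S\subset X$ be a smooth Schubert variety that is neither a non-maximal linear space nor a line in a Lagrangian Grassmannian $LG(m,2m)$, $m\ge2$. Then $S$ is Schur rigid.*

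The last exception was accidentally omitted in [Ho], as Robles and The point out [RT, §1.2]. It is necessary: such a line is a maximal linear space, but its class generates $H_2(X,\mathbb Z)$, so every curve represents a multiple of it. Thus Theorem A covers every case in which the original statement is true.

### Previous work

Walters [Wa] and Bryant [Br] introduced differential systems for this problem and settled many classical cases. There are two known approaches to the general theorem.

* **Differential systems.** Hong [Ho] shows that the Schur and Schubert differential systems coincide, by type-by-type computations in exterior powers of the tangent space. She determines their integral varieties using Kostant's theorem on Lie algebra cohomology, Goncharov's theory of $F$-structures, and [CH] for linear spaces. Robles and The [RT] extended this method to singular Schubert varieties, and Robles [Ro] showed that their list of rigid classes is complete.
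* **Minimal rational curves.** Hong and Mok [HM2] proved Schur rigidity for all non-linear smooth Schubert varieties in Picard number one, and treated maximal linear spaces separately. They prove a refined transversality theorem in order to degenerate a cycle to a sum of distinct translates of $S$. They then show that translates meet in codimension at least two, and adapt the deformation arguments of [HM1], which rest on the theory of varieties of minimal rational tangents.

In higher Picard number, Ding and Li [DL, Theorem 1.7] recently proved Schur rigidity for Schubert varieties of subdiagram type whose marked roots are long and which are not fibre bundles over a projective space.

### What is new

Sections 2–4 give a new and complete proof of Theorem A, whose key step is Lemma 3. It uses no differential systems, Lie algebra cohomology, deformation theory or varieties of minimal rational tangents. It treats all multiples of $[S]$ at once, and it treats linear and non-linear $S$ together. The only computation in a particular root system is a three-line check in type $C$. We also prove the required description of smooth Schubert varieties rather than quoting it.

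Section 5 is not needed for Theorem A. It shows that the same argument gives the local form of the theorem and strengthens the result of Ding and Li.

Kleiman's theorem and the orbits of an opposite parabolic subgroup also appear in [HM2], where they serve to construct a degeneration. Lemma 2 is akin to the root condition that Hong extracts from Kostant's theorem. The last step of Lemma 3 is the classical recognition of matrix coefficients by differential equations, as in Zhelobenko's indicator systems [Zh].

Beyond basic facts on algebraic groups and intersection products, we use two standard results.

**(K)** [Kl, Theorem 2]. If $Y,Z\subset G/P$ are closed irreducible subvarieties, then for general $g\in G$ the intersection $gZ\cap Y$ is proper. That is, it is empty or of pure dimension $\dim Y+\dim Z-\dim G/P$.

**(P)** [Hu, Theorem 21.4]. Let $\mathfrak l$ be a reductive Lie algebra with Cartan subalgebra $\mathfrak t$, simple roots $I$ and root vectors $x_\alpha$. The finite-dimensional irreducible $\mathfrak l$-module of highest weight $\lambda$ is generated by a vector $\xi$ subject only to the relations
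$$t\xi=\lambda(t)\xi,\qquad x_\alpha\xi=0,\qquad x_{-\alpha}^{\langle\lambda,\alpha^\vee\rangle+1}\xi=0\qquad(t\in\mathfrak t,\ \alpha\in I).$$
The reference treats semisimple algebras. The centre simply acts through $\lambda$.

## 2. Smooth Schubert varieties

Let $G$ be simple and simply connected, with maximal torus $T$, Borel subgroup $B\supset T$ and opposite Borel subgroup $B^-$. Gothic letters denote Lie algebras. Let $P\supset B$ be the maximal parabolic subgroup attached to a simple root $\gamma$, and let $o\in X=G/P$ be the base point. Schubert varieties are closures of $B$-orbits.

Write $n(\alpha)$ for the coefficient of $\gamma$ in a root $\alpha$. That $X$ is Hermitian symmetric means that $n(\alpha)\in\{-1,0,1\}$ for all roots. Hence
$$\mathfrak m=\bigoplus_{n(\alpha)=-1}\mathfrak g_\alpha$$
is abelian. We regard $\mathfrak m$ as an open subset of $X$ through the $T$-equivariant map $x\mapsto\exp(x)o$. Since odd quadrics are excluded, either $G$ is simply laced or $X=LG(m,2m)$.

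The stabilizer $Q$ of $S$ contains $B$, so it is parabolic. Let $L\supset T$ be its Levi subgroup, let $I$ be the set of simple roots of $L$, and put $P_L=L\cap P$. The following fact is known [BP, Ho].

**Lemma 1.** *If $S$ is smooth, then $S=Lo\cong L/P_L$.*

*Proof.* The action of $T$ on $\mathfrak m$ includes all nonzero scalars, so $\mathfrak a=S\cap\mathfrak m$ is a cone. It is smooth at its vertex $o$, so it is a linear subspace. As $\mathfrak m$ is abelian, $\exp\mathfrak a$ is a group, and $S$ is the closure of its orbit through $o$. Thus $\exp\mathfrak a\subset Q$, and $Qo$ is dense in $S$.

The unipotent radical of $Q$ lies in $B$ and fixes $o$, so $Qo=Lo$. This orbit is closed, because $P_L$ contains the Borel subgroup $L\cap B$ of $L$. ∎

Comparing tangent spaces at $o$ gives $\mathfrak a=\mathfrak m\cap\mathfrak l$. A point is trivially Schur rigid, so we assume $\dim S>0$, that is, $\gamma\in I$.

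Let $\Lambda$ be the set of positive roots of $G$ that are not roots of $L$. It is stable under the Weyl group of $L$. The exceptions in Theorem A enter only through the next lemma.

**Lemma 2.** *Let $S$ be as in Theorem A. If $\lambda\in\Lambda$ satisfies $(\lambda,\alpha)\ge0$ for all $\alpha\in I$, then $(\lambda,\gamma)=0$.*

*Proof.* Suppose that $(\lambda,\gamma)>0$.

If $X=LG(m,2m)$, then in the usual coordinates $\gamma=2e_m$ and $\lambda=e_i+e_m$ with $i<m$. Since $S$ is not a line, $e_{m-1}-e_m\in I$. The hypothesis on $\lambda$ forces $i=m-1$. Then $\lambda$ is a root of $L$, a contradiction.

Now let $G$ be simply laced, with $(\alpha,\alpha)=2$ for all roots. Let $A$ be the set of roots $\alpha$ of $L$ with $n(\alpha)=1$, so that $\mathfrak a=\bigoplus_{\alpha\in A}\mathfrak g_{-\alpha}$. For $\alpha\in A$ we have $(\lambda,\alpha)\ge(\lambda,\gamma)>0$, hence $(\lambda,\alpha)=1$. So for $\alpha,\beta\in A$ the set $\Lambda$ contains
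$$s_\alpha\lambda=\lambda-\alpha\qquad\text{and}\qquad s_\beta s_\alpha\lambda=\lambda-\alpha+\big((\alpha,\beta)-1\big)\beta .$$
Since $n\ge0$ on $\Lambda$, the first root gives $n(\lambda)=1$, and the second then gives $(\alpha,\beta)\ge1$. Thus $(\alpha,\beta)>0$ for all $\alpha,\beta\in A\cup\{\lambda\}$.

In the minimal embedding, $o$ is the line spanned by a highest weight vector $v_0$, whose weight $\omega$ satisfies $(\omega,\alpha)=n(\alpha)$. For $\alpha,\beta\in A\cup\{\lambda\}$,
$$|\omega-\alpha-\beta|^2=|\omega|^2+2(\alpha,\beta)>|\omega|^2 .$$
No weight is longer than the highest weight, so $x_{-\alpha}x_{-\beta}v_0=0$. Therefore $\exp(x)v_0=v_0+xv_0$ for all $x\in\mathfrak a\oplus\mathfrak g_{-\lambda}$. The closures of $\mathfrak a$ and of $\mathfrak a\oplus\mathfrak g_{-\lambda}$ in $X$ are thus linear spaces. So $S$ is a non-maximal linear space, a contradiction. ∎

## 3. Multisections are sections

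Let $V$ be an irreducible $L$-module and $K\subset V$ a $P_L$-stable subspace. Let $E$ be the vector bundle on $S=L/P_L$ whose fibre over $go$ is $V/gK$. Each $v\in V$ defines a section $\bar v(go)=v+gK$, and $L$ permutes these sections. Let $\xi\in V^*$ be a highest weight vector, of weight $\lambda$.

**Lemma 3.** *Suppose that the annihilator $K^\perp\subset V^*$ is the $\mathfrak p_L$-module generated by $\xi$, and that $(\lambda,\gamma)=0$. Then every complete irreducible subvariety $Y\subset E$ that maps onto $S$ equals $\bar v(S)$ for some $v\in V$.*

*Proof.* The fibres of $Y\to S$ are complete and affine, hence finite. So $\dim Y=\dim S$, and $Y\to S$ is a local biholomorphism at a general point. After translating $Y$ by an element of $L$, we may choose a holomorphic section $\sigma$ of $E$ near $o$ with values in $Y$.

Let $\mathcal O$ be the space of germs of holomorphic functions at $1\in L$. It is an $\mathfrak l$-module under
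$$(xf)(g)=\frac{d}{dt}\Big|_{t=0}f(g\exp tx).$$
For $\eta\in K^\perp$, define $f_\eta\in\mathcal O$ by
$$f_\eta(g)=\langle g\eta,\sigma(go)\rangle .$$
For $p\in P_L$ we have $f_\eta(gp)=f_{p\eta}(g)$, so the map $\eta\mapsto f_\eta$ is $\mathfrak p_L$-linear. We claim that also
$$x_{-\gamma}f_\xi=0.\tag{1}$$

Let $L_\gamma\subset L$ be the subgroup $SL_2$ attached to $\gamma$. It fixes $\xi$, because $(\lambda,\gamma)=0$. Fix $g$ near $1$, and consider the complete curve $C=gL_\gamma o$. For each $h\in L_\gamma$, the linear form $g\xi=gh\xi$ vanishes on $ghK$. So $g\xi$ defines a regular function on the total space of $E|_C$. This function takes finitely many values on the complete set $Y\cap E|_C$. Hence the continuous function
$$t\longmapsto f_\xi(g\exp tx_{-\gamma})=\big\langle g\xi,\ \sigma(g\exp(tx_{-\gamma})o)\big\rangle$$
is constant near $t=0$. This proves (1).

Now $f_\xi$ satisfies all the relations in (P). The one involving $x_{-\gamma}$ is (1), and the others follow from $\mathfrak p_L$-linearity. So there is an $\mathfrak l$-linear map $\Phi:V^*\to\mathcal O$ with $\Phi(\xi)=f_\xi$. Since $\xi$ generates $K^\perp$ over $\mathfrak p_L$, we have $\Phi(\eta)=f_\eta$ for all $\eta\in K^\perp$.

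Define $v\in V$ by $\langle\eta,v\rangle=\Phi(\eta)(1)$ for $\eta\in V^*$. For $\eta\in K^\perp$ and small $x\in\mathfrak l$, Taylor's formula gives
$$f_\eta(\exp x)=\sum_{j\ge0}\frac{(x^jf_\eta)(1)}{j!}=\sum_{j\ge0}\frac{\langle x^j\eta,v\rangle}{j!}=\langle\exp(x)\eta,v\rangle .$$
This says that $\sigma=\bar v$ near $o$. Taking Zariski closures gives $\bar v(S)\subset Y$, and equality follows by dimension. ∎

## 4. Proof of Theorem A

Let $R$ be the unipotent radical of the parabolic subgroup $RL\supset B^-$ opposite to $Q$. Its set of roots is $-\Lambda$. The orbit
$$\Omega=RLo=RS$$
contains $S$. It is open in $X$, since it contains $B^-o$.

**Step 1: moving the cycle into $\Omega$.** Let $D$ be an effective cycle with $[D]=r[S]$, and let $F$ be an irreducible component of $X\setminus\Omega$. Since $F\cap S=\emptyset$, we have $[D]\cdot[F]=r[S]\cdot[F]=0$.

By (K), for general $g$ each component of $gD$ meets $F$ properly. Then $[D]\cdot[F]$ is represented by the components of these intersections, with positive multiplicities. A nonzero effective cycle has positive degree, so the intersections are empty.

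After a translation, we may therefore assume that $D$ is supported in $\Omega$. Let $Z$ be an irreducible component of $D$. We shall show that $Z=uS$ for some $u\in R$.

**Step 2: projecting to $S$.** Choose a one-parameter subgroup $c$ of the centre of $L$ such that $c(t)uc(t)^{-1}\to1$ as $t\to0$, for all $u\in R$. If $u\in R$ and $g\in L$ satisfy $ug\in P$, then $g=\lim c(t)\,ug\,c(t)^{-1}\in P$. Hence
$$RL\cap P=(R\cap P)P_L.\tag{2}$$
So $\pi(us)=s$, for $u\in R$ and $s\in S$, defines a morphism $\pi:\Omega\to S$. Its fibres are orbits of a unipotent group, hence affine, and they meet $Z$ in finite sets. As $Z$ is complete and $\dim Z=\dim S$, we get $\pi(Z)=S$. The same holds for every $R$-translate of $Z$.

**Step 3: induction along $R$.** Refine the lower central series of $R$ to a chain
$$R=R_0\supset R_1\supset\dots\supset R_N=1$$
of closed normal subgroups of $RL$ such that each $R_i/R_{i+1}\cong\mathfrak r_i/\mathfrak r_{i+1}$ is an irreducible $L$-module. We have $Z\subset R_0S$ and $R_NS=S$. So it suffices to prove:

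> If $Z\subset R_iS$, then $u^{-1}Z\subset R_{i+1}S$ for some $u\in R_i$.

Let $\chi:R_i\to V=R_i/R_{i+1}$ be the quotient map, put $K=\chi(R_i\cap P)$, and form the bundle $E$ of Section 3. By (2), the homomorphism $R_i\rtimes L\to V\rtimes L$ induces a morphism over $S$,
$$q:R_iS\longrightarrow (V\rtimes L)/(K\rtimes P_L)=E,\qquad q(ugo)=\chi(u)+gK .$$

We claim that $q(Z)=\bar v(S)$ for some $v\in V$. If $K=V$, then $E=S$ and this is clear. Suppose that $K\neq V$.

The weights of $V^*$ lie in $\Lambda$, so its highest weight $\lambda$ satisfies $(\lambda,\gamma)=0$ by Lemma 2. The subspace $K$ is the image of $\mathfrak r_i\cap\mathfrak p$, which is the sum of the weight spaces of $V$ with $n=0$. So $K^\perp\ne0$ is the sum of the weight spaces of $V^*$ with $n=1$. It follows that $n(\lambda)=1$, and that $K^\perp$ is spanned by the vectors $x_{-\alpha_1}\cdots x_{-\alpha_j}\xi$ with $\alpha_1,\dots,\alpha_j\in I\setminus\{\gamma\}$. Hence $\xi$ generates $K^\perp$ over $\mathfrak p_L$. By Step 2, Lemma 3 applies to $q(Z)$ and proves the claim.

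Choose $u\in R_i$ with $\chi(u)=v$. Write a point of $Z$ as $u'go$, with $u'\in R_i$ and $g\in L$. The claim gives $\chi(u^{-1}u')\in gK$, that is,
$$u^{-1}u'\in R_{i+1}\cdot g(R_i\cap P)g^{-1}.$$
The second factor fixes $go$, so $u^{-1}u'go\in R_{i+1}S$. This completes the induction and the proof of Theorem A. ∎

## 5. Two complements

### 5.1. The local form

Hong also expresses Schur rigidity through the *Schur differential system* $\mathcal R$ of [Wa, Br]. This is a closed $G$-invariant set of tangent $k$-planes of $X$, where $k=\dim S$. A closed irreducible $k$-dimensional subvariety has class in $\mathbb Z[S]$ exactly when its tangent spaces at smooth points lie in $\mathcal R$. For closed subvarieties the two formulations therefore agree. Our argument also handles integral manifolds that are not closed.

**Proposition 4.** *In the situation of Theorem A, every connected locally closed complex submanifold $M\subset X$ whose tangent spaces lie in $\mathcal R$ is contained in a translate of $S$.*

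*Proof.* Let $\mathfrak e\subset\mathfrak m=T_oX$ be a plane in $\mathcal R$. Following Bryant, consider the closure of the orbit $\exp(\mathfrak e)o$. It is tangent to $\mathcal R$, so it is a translate of $S$ by Theorem A. Thus $\mathcal R$ is the $G$-orbit of $T_oS$. Since $B$ stabilizes $T_oS$, the $RL$-orbit of $T_oS$ is open in $\mathcal R$.

By analytic continuation, we may shrink $M$. After a translation, we may then assume that $M$ is the image of a local section of $\pi$ near $o$, and that at each point it is tangent to some $uS$ with $u\in R$. We run Step 3 with $M$ in place of $Z$.

Suppose that $M\subset R_iS$. We first show that each such $u$ lies in $R_i$. Translating by $R_iL$, we may assume for this purpose that the point of tangency is $o$. Then $u=\exp y$ with $y\in\mathfrak r\cap\mathfrak p$, and tangency gives $\operatorname{Ad}(u)\mathfrak a\subset\mathfrak a+\mathfrak r_i$. Since $(\operatorname{Ad}(u)-1)\mathfrak a\subset\mathfrak r$, the element $u$ fixes $\mathfrak a$ pointwise modulo $\mathfrak r_i$. Hence $[y,\mathfrak a]\subset\mathfrak r_i$.

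Let $y'$ be the component of $y$ in an $L$-stable complement of $\mathfrak r_i$ in $\mathfrak r$. Then $[y',\mathfrak a]=0$. Also $y'\in\mathfrak p$, since both summands are sums of root spaces. So $\exp y'$ fixes $S$ pointwise, and lies in $Q\cap R=1$. Thus $u\in R_i$.

It follows that $q(M)$ is a local section $\sigma$ of $E$ that is tangent at each point to some $\bar v$. Equation (1) is a first-order condition satisfied by every $\bar v$, so it holds for $\sigma$. The rest of the proof of Lemma 3 gives $\sigma=\bar v$ for a single $v$, and the induction proceeds as before. ∎

### 5.2. Other flag varieties

Now let $P\supset B$ be any parabolic subgroup of the simple group $G$. Call a simple root $\gamma$ *marked* if $\mathfrak g_{-\gamma}\not\subset\mathfrak p$. For a standard Levi subgroup $L$, the Schubert variety $S=Lo$ is the product of the orbits $L'o$ of the simple factors $L'$ of $L$. In simply laced types, all roots count as long.

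**Theorem B.** *Suppose that the marked simple roots of $L$ are long roots of $G$, and that no factor $L'o$ is a projective space of positive dimension. Then $S=Lo$ is Schur rigid in $G/P$.*

The hypothesis in [DL, Theorem 1.7] is stronger. For example, it excludes the case where $S$ is the variety of complete flags in $\mathbb C^m$, $m\ge3$.

*Proof.* Let $n(\alpha)$ be the sum of the coefficients of the marked roots in $\alpha$. Section 4 applies unchanged once we prove the conclusion of Lemma 3 for the pairs $K\subsetneq V$ of Step 3. Now $K^\perp$ is the sum of the weight spaces of $V^*$ with $n>0$, and it contains $\xi$. Every weight $\mu$ of $V^*$ lies in $\Lambda$, so
$$|\langle\mu,\beta^\vee\rangle|\le1\quad\text{for each root $\beta$ of $L$ that is long in $G$.}\tag{3}$$

*(a) If $\gamma\in I$ is marked, then $x_{-\gamma}\xi\in K^\perp$.*

Otherwise $\langle\lambda,\gamma^\vee\rangle=1$ and $n(\lambda)=1$. Let $L'$ be the simple factor containing $\gamma$. Its highest root $\theta$ is long, and $\theta^\vee$ involves every simple coroot of $L'$. By (3), $\lambda$ restricts to the fundamental weight of $\gamma$ on $L'$, and $s_\theta\lambda=\lambda-\theta\in\Lambda$. So $n(\theta)=1$, and $\gamma$ is the only marked root of $L'$.

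Hence $L'o$ is isomorphic to the closed orbit $L'[\xi]\subset\mathbb P(U)$, where $U$ is the $L'$-module generated by $\xi$. Let $\mathfrak a'$ be the sum of the root spaces of $L'$ with $n=-1$. Since no weight of $U$ has $n<0$,
$$U=\sum_{j\ge0}(\mathfrak a')^j\xi=\mathbb C\xi+\mathfrak a'\xi .$$
So the orbit is also open, and $L'o\cong\mathbb P(U)$. This contradicts the hypothesis.

*(b) If $\eta\in K^\perp$ is a weight vector, $\alpha\in I$ and $x_{-\alpha}\eta\in K^\perp$, then $x_{-\alpha}f_\eta=f_{x_{-\alpha}\eta}$.*

For unmarked $\alpha$ this is $\mathfrak p_L$-linearity. For marked $\alpha$, (3) shows that the $L_\alpha$-module generated by $\eta$ is spanned by $\eta$ and $x_{\pm\alpha}\eta$, so it lies in $K^\perp$. Thus each $gh\eta$, with $h\in L_\alpha$, defines a regular function on the restriction of $E$ to $gL_\alpha o$. As in the proof of (1), this function is locally constant along $\sigma$. So for $h$ near $1$,
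$$f_\eta(gh)=\langle gh\eta,\sigma(gho)\rangle=\langle gh\eta,\sigma(go)\rangle=f_{h\eta}(g).$$
Differentiating in $h$ gives (b).

By (a), (b) and (3), $f_\xi$ satisfies the relations (P), so the map $\Phi$ exists. The space $K^\perp$ is spanned by the vectors $x_{-\alpha_1}\cdots x_{-\alpha_j}\xi$, with $\alpha_1,\dots,\alpha_j\in I$, whose weights have $n>0$. All intermediate vectors in such a product also lie in $K^\perp$. So (b) gives $\Phi(\eta)=f_\eta$ on $K^\perp$, and Taylor's formula finishes the proof as in Lemma 3. ∎
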